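# A Two Dimensional Fermi Liquid: Sharp Regularity of the Self–Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the temperature zero two point function of weakly interacting fermions in two dimensions with an asymmetric Fermi curve, and determine the regularity of the self–energy beyond perturbation theory. Its third differences are $O(|h|^2\log\frac1{|h|})$, so it is $C^{2-\eta}$ for every $\eta>0$. For a local interaction this bound is attained. The particle number density is the sum of a jump across the Fermi curve and a function that is Hölder continuous with every exponent below one.

**Table of Contents**

§I Introduction
§II The Two Point Function
§III Sectors and Norms
§IV Integrating Out a Scale
§V Bubbles and the Recursion Step
§VI Momentum Space Bounds
Appendix A: Geometry of the Fermi Curve
References
Notation

## I. Introduction

Feldman, Knörrer and Trubowitz [FKT1–3] constructed a two dimensional Fermi liquid at temperature zero and proved that its number density jumps at the Fermi curve. They showed that the self–energy $\Sigma$ and its frequency derivative are Hölder continuous with any exponent below $\frac23$ [FKT3, Lemma XII.5]. To every finite order of perturbation theory $\Sigma$ is $C^{2-\eta}$ [FST3], and [FKT3, Remark XII.6] leaves open whether the sum of the series is. We give a construction in which it is, and identify the exact loss of regularity.

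Write $k=(k_0,\mathbf k)\in\mathbb R\times\mathbb R^2$. Let $e(\mathbf k)$ be a real $C^6$ dispersion relation and $0\le U(\mathbf k)\le1$ a smooth, compactly supported ultraviolet cutoff.

**Hypotheses I.1.** The zero set $F$ of $e$ in $\operatorname{supp}U$ is a closed convex curve with nowhere vanishing curvature. On $F$ we have $\nabla e\ne0$, and $U=1$ near $F$. There is $0<a_0\le\frac12$ such that, for all $\mathbf p\in\mathbb R^2$ and $\eta>0$,
$$\operatorname{length}\{\mathbf k\in F:\operatorname{dist}(\mathbf p-\mathbf k,F)\le\eta\}\le\mathrm{const}\,\eta^{a_0}.\tag{I.1}$$

The strong asymmetry condition of [FKT1] bounds the order of contact between $F$ and the translates of $-F$, and so implies (I.1).

The interaction is $\mathcal V=\int V\,\bar\psi\bar\psi\psi\psi$. Its kernel is a translation invariant, spin independent complex measure with
$$\|V\|=\int\big(1+\operatorname{diam}\{x_1,\dots,x_4\}\big)^3\,|V|<\infty ,$$
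where $x_1=0$ and spins are summed. We call $V$ *real* if reversing all frequencies conjugates its Fourier transform.

Fix a smooth $\chi:\mathbb R\to[0,1]$ that is one on $[-1,1]$ and zero outside $[-2,2]$. Set $\Lambda_j=M^{-j}$. Cutoff functions of $e$ are taken to vanish outside a small neighbourhood of $F$. Let $G_J(k)$ be the two point function, as a power series in $V$, of the model with weight $e^{\mathcal V}$ and covariance
$$\frac{\rho_J}{ik_0-e-\rho_J\,\delta e_J},\qquad\rho_J=U-\chi(e/\Lambda_J).$$
Here $\delta e_J(\mathbf k;V)$ is a counterterm. At equal times, covariances are defined by a fixed one–sided limit. Signs are such that a two legged vertex $Q$ changes a covariance $C$ into $C/(1-QC)$. Put $\lg(h)=\log(2+1/|h|)$ and $\Delta_hf(k)=f(k+h)-f(k)$.

**Theorem I.2.** *Assume Hypotheses I.1. There are $M,\lambda_0>0$ and counterterms $\delta e_J$, analytic in $\|V\|<\lambda_0$, zero at $V=0$ and supported in $\{U=1\}$, with the following properties. The series $G_J$ converge for $\|V\|<\lambda_0$. As $J\to\infty$, $\delta e_J$ converges uniformly to a function $\delta e$, and for $\mathbf k\notin F$*
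$$G_J(k)\to G(k)=\frac{U(\mathbf k)}{ik_0-e(\mathbf k)-U(\mathbf k)\Sigma(k)} .$$
*The function $\Sigma$ is analytic in $V$ and vanishes on $\{0\}\times F$.*

*i) $\Sigma$ is $C^1$ with $|\Sigma|+|\nabla\Sigma|\le\mathrm{const}\,\|V\|$, and for all $k,h\in\mathbb R^3$*
$$|\Delta_h^3\Sigma(k)|\le\mathrm{const}\,\|V\|\,|h|^2\lg(h),\tag{I.2}$$
$$|\Delta_h\nabla\Sigma(k)|\le\mathrm{const}\,\|V\|\,|h|\lg(h)^2.\tag{I.3}$$
*The same bounds hold for $\delta e$. In particular $\Sigma$ and $\delta e$ are $C^{2-\eta}$ for every $\eta>0$.*

*ii) The function $\Theta(k)=\frac12\big[\Sigma(k_0,\mathbf k)-\Sigma(-k_0,\mathbf k)\big]-k_0\,\partial_0\Sigma(0,\mathbf k)$ obeys*
$$|\Theta(k)|\le\mathrm{const}\,\|V\|\,k_0^2\lg(k_0).$$

*iii) Let $V$ be real, and set*
$$n(\mathbf k)=\lim_{x_0\to0+}\int\frac{dk_0}{2\pi}\,e^{ik_0x_0}G(k),\qquad Z(\mathbf k)=\frac1{1+i\partial_0\Sigma(0,\mathbf k)} .$$
*Then $Z$ is real and $|Z-1|\le\mathrm{const}\,\|V\|$. On $\{U=1\}$, the function $n-Z\,1_{e<0}$ extends across $F$ with modulus of continuity $\mathrm{const}\,|h|\lg(h)^3$.*

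**Theorem I.3.** *Let $\mathcal V=\lambda\int\bar\psi_\uparrow\psi_\uparrow\bar\psi_\downarrow\psi_\downarrow(x)\,dx$. There are $c,c'>0$ such that, for all sufficiently small $|\lambda|$, all $\mathbf k\in F$ and $0<|k_0|<c$,*
$$c\,|\lambda|^2k_0^2\log\tfrac1{|k_0|}\le|\Theta(k)|\le c'\,|\lambda|^2k_0^2\log\tfrac1{|k_0|}.$$
*For $\lambda\neq0$, therefore, $\nabla\Sigma$ is not Lipschitz, and $\lg(h)$ in (I.2) cannot be replaced by $o(\lg(h))$.*

The law $k_0^2\log|k_0|$ is classical in second order perturbation theory [HSW]. Beyond perturbation theory, second derivatives of $\Sigma$ have been controlled for symmetric Fermi curves at temperatures above $e^{-\mathrm{const}/|\lambda|}$, in [DR] and [BGM]. In that regime [BGM] prove a single scale bound of the same form as (II.1) below.

Our construction does not use the estimates of [FKT1–3], but it borrows several ideas. Anisotropic sectors come from [FMRT]. Norms with several fixed sectors, and the resulting gain for overlapping loops, come from [FKT1–3]. We use the Wick ordered flow equation of [S], the determinant bound of [PS], and a volume bound like those of [FST2]. The vanishing of the particle–hole bubble at small transfer, for a cutoff on $e$ alone, is familiar from [Sh].

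Two steps appear to be new. First, we let the four legged kernel grow like the logarithm of the inverse angle between its legs. This costs nothing once sectors are summed, and it replaces the ladder estimates of [FKTl]. Second, we prove convergence with lossy position space bounds and then recover sharp bounds from the flow equation in momentum space.

As in [FKT1–3], the Fermi curve is held fixed by a counterterm. Counterterms are not unique, and both our counterterm and our infrared cutoff differ from theirs. We do not solve the inversion problem of recovering $e$ from $e+\delta e$, and we do not construct the higher Green's functions. The powers of the logarithm in (I.3) and in part (iii) are not claimed to be optimal.

Throughout, $x\lesssim y$ means $x\le\mathrm{const}\,y$, with a constant that may depend on $M$ but not on scales, momenta, $V$ or the small parameter $\varepsilon$ of §IV. Constants denoted by $B$ are also independent of $M$.

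## II. The Two Point Function

The following decomposition is proved in §VI. Set $\vartheta_j=\chi\big(e/(2\Lambda_{j+1})\big)$.

**Theorem II.1.** *If $M$ is large and $\lambda_0$ small enough, there are functions $w_j^J(k)$, $0\le j<J\le\infty$, analytic in $\|V\|<\lambda_0$, such that*
$$|\partial^\alpha w_j^J(k)|\lesssim\|V\|\,(j+1)\,\Lambda_j^{2-|\alpha|}\qquad(|\alpha|\le3),\tag{II.1}$$
*and $w_j^J\to w_j^\infty$ uniformly in $k$. Suppressing $J$, put $p_j=\vartheta_jw_j$, $u_j(k)=p_j(k)-p_j(0,\mathbf k)$ and*
$$\delta e_J=-\sum_jp_j(0,\mathbf k),\quad u=\sum_ju_j,\quad X=\sum_j(1-\vartheta_j)w_j,\quad g=\frac{\rho_J}{ik_0-e-\rho_Ju},$$
*with $\rho_\infty=U$. For finite $J$ the series $G_J$ converges to $g+g^2X$. If $V$ is real, $w_j(-k_0,\mathbf k)=\overline{w_j(k)}$.*

**Proof of Theorem I.2 from Theorem II.1.** For small $\lambda_0$ we have $|u|\le\frac12|k_0|$, and so $|g|\le2/|ik_0-e|$. The $j$th term of $X$ vanishes for $|e|\le2\Lambda_{j+1}$. Hence $|gX|\lesssim\|V\|\sum(j+1)\Lambda_j$ is small, and
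$$G_J=\frac{\rho_J}{ik_0-e-\rho_J\Sigma_J},\qquad\Sigma_J=u+\frac X{1+gX}.$$
The sums defining $\delta e_J$, $u$, $X$ and $gX$ converge uniformly in $J$ and $k$. So $\delta e_J$ and $\Sigma_J$ converge uniformly to their values at $J=\infty$. On $\{0\}\times F$ we have $u=X=0$.

i) Take $J=\infty$. Let $X,g,\Sigma^{(n)}$ now be formed from the terms with $j<n$, and $X',g',\Sigma^{(n+1)}$ from those with $j\le n$. Since $g'-g=gg'u_n$,
$$\Sigma^{(n+1)}-\Sigma^{(n)}=u_n+\frac{(1-\vartheta_n)w_n-u_n\,(gX)(g'X')}{(1+gX)(1+g'X')}.$$
On the support of the $j$th term of $X'$ we have $|\partial^\alpha g|+|\partial^\alpha g'|\lesssim\Lambda_j^{-1}\Lambda_n^{-|\alpha|}$. Therefore $\partial^\alpha(gX)$ and $\partial^\alpha(g'X')$ are $O(\|V\|\Lambda_n^{-|\alpha|})$, and $\Sigma^{(n+1)}-\Sigma^{(n)}$ obeys (II.1) with $j=n$. So does $p_n(0,\mathbf k)$. Part (i) now follows from
$$\sum_n(n+1)\min\{\Lambda_n^2,|h|^3\Lambda_n^{-1}\}\lesssim|h|^2\lg(h),\qquad\sum_n(n+1)\min\{\Lambda_n,|h|\}\lesssim|h|\lg(h)^2.$$

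ii) Let $f$ be the part of $\Sigma$ that is odd in $k_0$. Then $f(2h)-2f(h)=\frac12[\Delta_h^3\Sigma(-2h)+\Delta_h^3\Sigma(-h)]$, with differences taken in $k_0$. Apply (I.2) to
$$\Theta=\sum_{n\ge0}2^n\big[f(2^{-n}k_0)-2f(2^{-n-1}k_0)\big].\tag{II.2}$$

iii) Both $Z$ and $E=e+\Sigma(0,\mathbf k)$ are real, and $E$ has the sign of $e$. For $|k_0|>1$, the function $G-1/(ik_0)$ and its Lipschitz constant in $\mathbf k$ are $O(k_0^{-2})$. So these frequencies contribute a Lipschitz function to $n$. For $|k_0|\le1$ write
$$G=G_0+\varrho\,GG_0,\qquad G_0=\frac Z{ik_0-ZE},\qquad\varrho=\Sigma(k)-\Sigma(0,\mathbf k)-k_0\partial_0\Sigma(0,\mathbf k).$$
The integral of $G_0/2\pi$ is $Z1_{e<0}-\frac Z2+\frac Z\pi\arctan(ZE)$.

By (I.3), $|\varrho|\lesssim k_0^2\lg(k_0)^2$. Under a spatial shift $h$, $\varrho$ changes by $O(|k_0||h|\lg(h)^2)$, while $1/G$ and $1/G_0$ change by $O(|h|+|k_0||h|\lg(h)^2)$. Also $|G|,|G_0|\lesssim1/|k_0|$. Thus $\varrho\,GG_0$ is $O(\lg(k_0)^2)$, and for $|k_0|\ge|h|$ it changes by $O(|h|\lg(h)^2/|k_0|)$. Integrate over $|k_0|<|h|$ and $|h|\le|k_0|\le1$ separately. ∎

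**Proof of Theorem I.3.** The function $\Sigma_J$ is $\delta e_J$ plus the sum of the one particle irreducible graphs. Up to second order, only the graph with three lines between two vertices depends on $k_0$. Do its frequency integrals and let $J\to\infty$. Its value is $\pm\int\frac{d\mu(\omega)}{ik_0-\omega}$, where $\mu$ is the distribution of $\omega=e_1+e_2-e_3$ under
$$(2\pi)^{-4}\,U_1U_2U_3\,\big(1_{e_1,e_2>0>e_3}+1_{e_1,e_2<0<e_3}\big)\,d\mathbf k_1d\mathbf k_2 .$$
Here $\mathbf k_3=\mathbf k_1+\mathbf k_2-\mathbf k$, $e_i=e(\mathbf k_i)$ and $U_i=U(\mathbf k_i)$. So $\Theta$ starts at order $\lambda^2$, with a coefficient of modulus
$$|k_0|^3\int\frac{d\mu(\omega)}{\omega^2(k_0^2+\omega^2)}\ge\frac{\mu\big((0,|k_0|]\big)}{2|k_0|}.$$

Let $\eta=|k_0|$. Take $\mathbf k_1$ with $0<e_1<\eta/3$, at an angle $\theta$ from $\mathbf k$, where $K\sqrt\eta\le\theta\le1/K$ and $K$ is large. The map $\mathbf k_2\mapsto(e_2,e_3)$ sends $\mathbf k$ to $(0,e_1)$, with Jacobian comparable to $\theta$. By the inverse function theorem it maps a neighbourhood of $\mathbf k$ of radius $O(\theta)$ onto a disc about $(0,e_1)$ of radius comparable to $\theta^2$. Hence $\{0<e_2,-e_3<\eta/3\}$ has area $\gtrsim\eta^2/\theta$. Integrating over $\mathbf k_1$ gives $\mu((0,\eta])\gtrsim\eta^3\log\frac1\eta$.

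By Theorem I.2.ii and Cauchy's estimate, the second order coefficient of $\Theta$ is $O(k_0^2\lg(k_0))$, and the higher orders sum to $O(|\lambda|^3k_0^2\lg(k_0))$. This proves both bounds. The statement about (I.2) follows from (II.2). ∎

## III. Sectors and Norms

Let $M$ be a large perfect square, and set
$$\mathfrak l_j=\Lambda_j^{1/2},\qquad a=a_0/8,\qquad\beta_j=\Lambda_j^{-a/10}.$$
We drop the index $j$ when the scale is clear. Note that $\beta^{10}\le\Lambda^{-1/16}$. Near $F$ we use the coordinates $(e,\varphi)$, where $\varphi$ is the angle of the outward normal to the level curve. Let $\gamma(\varphi)$ be the corresponding point of $F$.

**Definition III.1 (Cells).** Let $j\ge1$ and $\varphi_\sigma=2\pi\mathfrak l\sigma$, where $\sigma\in\mathbb Z$ is taken modulo $1/\mathfrak l$. Let $\chi_\sigma(\varphi)$ be a partition of unity, obtained by rescaling a fixed smooth function, with $\chi_\sigma$ supported in $|\varphi-\varphi_\sigma|\le2\pi\mathfrak l$. The *sector* $\sigma$ has the cutoff
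$$\chi\big(e/(4\Lambda)\big)\,\chi\big((\varphi-\varphi_\sigma)/(4\pi\mathfrak l)\big).$$
For a fixed, arbitrary $\mathbf k$, the *external cell* has the cutoff $\chi(|\,\cdot-\mathbf k|/\Lambda)$. A *cell* is a sector or the external cell. Its *core* is the set where the arguments of $\chi$ lie in $[-1,1]$. At scale zero there is one sector, and all of these cutoffs are identically one.

For $i<j$, the *parent* of a sector is a sector of scale $i$ with nearest centre, and the parent of the external cell is the external cell. Every cell is supported in the core of its parent. The *spread* of a family of sectors is $\mathfrak l$ plus the largest distance, modulo $\pi$, between their centres.

**Definition III.2 (Norms).** An $n$ legged kernel $f$ is a translation invariant measure, which we identify with its Fourier transform. Let $s$ be an $n$–tuple of cells, of which $m\le2$ are external. Multiply $f$ by their cutoffs. Then $\|f\|_s$ is the total variation of the result in position space, with $x_1=0$, with all discrete indices summed, and with the weight
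$$\omega_j=\big(1+\Lambda_j\operatorname{diam}\{x_1,\dots,x_n\}\big)^3.$$
For odd $q$ with $m\le q<n$, fix the cells of $q$ legs, including the $m$ external ones, and sum $\|f\|_s$ over the sectors of the other legs. Let $|f|_{m,q}$ be the maximum of this sum. For a Grassmann function $\mathcal W$ with antisymmetric kernels $W_n$, put
$$N_j(\mathcal W,b)=\frac1{\Lambda^2\mathfrak l}\sum_{n\ge2}b^n(\Lambda\mathfrak l)^{n/2}\max_{m,q}\frac{|W_n|_{m,q}}{\beta^m(\mathfrak l\beta)^{(q-1)/2}}.$$

Rescale the normal direction of a sector by $\Lambda$ and its tangential direction by $\mathfrak l$. Because $\mathfrak l^2=\Lambda$, its cutoff is then uniformly bounded in $C^5$. So its Fourier transform has weighted $L^1$ norm at most $B$. The same holds for the external cell. Consequently, if $s'$ is the tuple of parents of $s$,
$$\|f\|_s\le B^n\|f\|_{s'}.\tag{III.1}$$

**Lemma III.3.** *Given $b,b'$, if $M$ is large enough and $\mathcal W$ has only kernels with $n\ge6$, then $N_j(\mathcal W,b')\le2^{i-j}N_i(\mathcal W,b)$ for all $i<j$.*

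**Proof.** Put $r=\mathfrak l_i/\mathfrak l_j$. A sector has $O(r)$ children, and momentum conservation determines the last sector of a tuple up to $O(n)$ choices. So $|W_n|_{m,q}$ increases by at most $B^nr^{n-q-1}$. Its coefficient in $N$, apart from $b^n$, is $\mathfrak l^{(3n-9-q)/2}$ times a nonpositive power of $\beta$. The net factor is thus at most $B^nr^{(7-n-q)/2}$. For $(n,q)=(6,1)$, Lemma A.2.ii gains a further $r^{-1}$. In every case the factor is at most $B^nr^{-n/8}$, and $r=M^{(j-i)/2}$. ∎

## IV. Integrating Out a Scale

Fix $J\le\infty$, a small $\varepsilon>0$ and $\|V\|<\varepsilon^2$. For now, $p=(p_j)_{0\le j<J}$ is an arbitrary sequence of spin independent two legged kernels, with $p_j$ supported in $|e|\le4\Lambda_{j+1}$ and
$$\sup_j\ \Lambda_j^{-5/4}\max_\sigma\|p_j\|_{(\sigma,\sigma)}<\varepsilon .\tag{IV.1}$$
The norm of $p_j$ is taken at scale $j$. Define $u_j$, $u$ and $g$ from $p$ as in Theorem II.1.

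Put $\nu_0=U$, $\nu_j=\chi(e/\Lambda_j)$ for $j\ge1$, and $\nu_\infty=0$. The hard and soft covariances of scale $j$ are
$$C=\frac{\nu_j-\nu_{j+1}}{ik_0-e-\rho_Ju},\qquad D_\tau=\frac{\nu_j-\nu_J}{ik_0-e-\rho_Ju}-\tau C\qquad(0\le\tau\le1).$$
For $j\ge1$, let $C^\pm$ be the parts of $C$ with $\pm e>0$. Let $D^\pm$ be the corresponding parts of $(1-\chi(4e/\Lambda_{j+1}))D_\tau$. In position space, $1/(ik_0-e)$ is supported in the half–space $e\,x_0\le0$. We call the complement the *wrong side*.

**Lemma IV.1.** *Let $\varepsilon$ be small enough, depending on $M$.*

*i) There is $b_0$, independent of $M$, such that for $\Gamma=C$ or $D_\tau$ and unit vectors $v_c,v'_d$ in any Hilbert space,*
$$\big|\det\big[\langle v_c,v'_d\rangle\,\delta_{\sigma_c\sigma'_d}\,(\chi_{\sigma_c}\Gamma)(x_c-x'_d)\big]_{c,d\le n}\big|\le(b_0^2\Lambda\mathfrak l)^n.$$

*ii) $\int\omega_j|\chi_\sigma C|\,dx\lesssim\Lambda^{-1}$. For $j\ge1$ and $\Gamma=\chi_\sigma C^\pm$ or $\chi_\sigma D^\pm$,*
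$$\int_{|x_0|\le T}\omega_j|\Gamma|\,dx\lesssim\min\{T,\Lambda^{-1}\},\qquad\int_{\text{wrong side}}\omega_j|\Gamma|\,dx\lesssim\Lambda^{\frac18-1}.$$

*iii) $|D_\tau(k)|\lesssim|ik_0-e|^{-1}$, and $|\partial^\alpha C(k)|\lesssim\Lambda^{-|\alpha|}|ik_0-e|^{-1}$ for $|\alpha|\le3$.*

**Proof.** By (IV.1), $|\partial^\alpha p_i|\lesssim\varepsilon\Lambda_i^{5/4-|\alpha|}$. Only the $p_i$ with $i\le j$ are nonzero on $|e|\ge\Lambda_{j+1}/5$. This gives (iii). Summing over $i$ also gives
$$|u|\lesssim\varepsilon\min\{1,|k_0|\},\qquad|\rho_Ju-ik_0\zeta|\lesssim\varepsilon|k_0|^{5/4},$$
for a function $\zeta(\mathbf k)=O(\varepsilon)$.

i) With $z=(1-\zeta)^{-1}$, the difference
$$\frac1{ik_0-e-\rho_Ju}-\frac z{ik_0-e}-\frac{1-z}{ik_0-1}$$
is at most $Bk_0^{-2}$ for $|k_0|\ge1$, and at most $B(|e|+|k_0|^{5/4})|ik_0-e|^{-2}$ otherwise. So its integral over $k_0$ is at most $B$. Each subtracted term is, in time, a step function multiplied by a multiple of $e^{-c|x_0|}$ with $c>0$, and $e^{-c|x_0|}$ is the Fourier transform of a probability measure. A sector has area at most $B\Lambda\mathfrak l$. Hence $\chi_\sigma\Gamma(x-x')$ is a sum of two Gram kernels, multiplied by the indicator functions of the two time orderings, whose vectors have norm at most $B\sqrt{\Lambda\mathfrak l}$.

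By [PS, Theorem 1.3], if a covariance is such a sum with vectors of norm at most $A$, then its $n\times n$ determinants, with factors $\langle v_c,v'_d\rangle$ inserted, are bounded by $(2A)^{2n}$. The factor $\delta_{\sigma\sigma'}$ is itself a scalar product of unit vectors. This proves (i).

ii) Let $j\ge1$ and write $\Gamma=\rho/(ik_0-e-\rho_Ju)$. Choose a similar cutoff $\tilde\rho$, equal to one on $\operatorname{supp}\rho$, and supported in the core of $\sigma$ and in $\Lambda_{j+1}/5\le\pm e\le3\Lambda$. Then
$$\Gamma=\Gamma_0\sum_{n\ge0}(u\tilde\Gamma_0)^n,\qquad\Gamma_0=\frac\rho{ik_0-e},\qquad\tilde\Gamma_0=\frac{\rho_J\tilde\rho}{ik_0-e}.$$
In position space $\Gamma_0$ and $\tilde\Gamma_0$ vanish on the wrong side. By rescaling, their weighted integrals over $\mathbf x$ are $O(e^{-c\Lambda|x_0|})$, and their time derivatives are measures of weighted norm $O(1)$. Now
$$(u_i\tilde\Gamma_0)(x)=\int p_i(dy)\,\big[\tilde\Gamma_0(x-y)-\tilde\Gamma_0(x-(0,\mathbf y))\big],$$
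where $p_i$ may be multiplied by the cutoffs of the parent of $\sigma$. The weighted integral of the bracket is
$$\lesssim\Lambda^{-1}\min\{1,\Lambda|y_0|\}\,\omega_j(y)\lesssim\Lambda_i^{-1}\omega_i(y).$$
So $u\tilde\Gamma_0$ has weighted norm $\lesssim\varepsilon\sum_i\Lambda_i^{1/4}\lesssim\varepsilon$. The series converges, and the first bound on $\Gamma$ follows. The same series bounds $C$ when $j=0$.

Let $\varpi(x)$ equal $\min\{1,\Lambda|x_0|\}$ on the wrong side and zero elsewhere. On the wrong side the bracket is supported in $|x_0|\le|y_0|$. Its integral against $\varpi\omega_j$ is therefore
$$\lesssim\Lambda^{-1}\min\{1,\Lambda|y_0|\}^2\omega_j(y)\lesssim\Lambda\Lambda_i^{-2}\omega_i(y).$$
Summing over $i\le j$ gives $\int\varpi\omega_j|u\tilde\Gamma_0|\lesssim\varepsilon\Lambda^{1/4}$. Since $\varpi$ is subadditive, the weight $\omega_j(1+\Lambda^{-1/4}\varpi)$ is submultiplicative, and the series converges with this weight too. Thus $\int\varpi\omega_j|\Gamma|\lesssim\Lambda^{-3/4}$. Split the wrong side at $\Lambda|x_0|=\Lambda^{1/8}$ to finish. ∎

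**The flow.** Let $e^{\Delta_\Gamma}$ denote convolution with the Grassmann Gaussian measure of covariance $\Gamma$. Field independent terms are discarded. Then $e^{\Delta_g}\mathcal V$ is $\mathcal V$ plus a two legged kernel $h_V$ of norm $O(\varepsilon^2)$. Let $\mathcal W_{0,0}$ be $\mathcal V$ plus the two legged kernel $h_V-p_0$. Define
$$\mathcal W_{j,\tau}=e^{\Delta_{D_\tau}}\log\Big(e^{\tau\Delta_C}\exp\big(e^{-\Delta_{D_0}}\mathcal W_{j,0}\big)\Big).\tag{IV.2}$$
Obtain $\mathcal W_{j+1,0}$ from $\mathcal W_{j,1}$ by replacing its two legged kernel with $-p_{j+1}$. Let $w_j$ be the two legged kernel of $\mathcal W_{j,1}-\mathcal W_{j,0}$, with $h_V$ added if $j=0$.

Differentiating (IV.2) gives the Wick ordered flow equation [S]. For the kernels $W_n$ of $\mathcal W_{j,\tau}$ it reads
$$\partial_\tau W_n=\sum_{\ell\ge1}Q_{n,\ell},\tag{IV.3}$$
where $Q_{n,\ell}$ is the sum of the graphs in which two vertices of $\mathcal W_{j,\tau}$ are joined by one line $C$ and $\ell-1$ lines $D_\tau$. There are no other lines.

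All kernels are power series in the vertices $V,p_0,p_1,\dots$, with the covariances held fixed. A norm or modulus of such a series means the sum of those of its homogeneous terms. Equation (IV.3) determines each order from the lower ones. So, to prove a bound from it, we need only show that the bound reproduces itself.

Let $b$ be a large multiple of $1+b_0$, and $b'=b+4b_0$. We fix $M$ as in Lemma III.3, and then take $\varepsilon$ small.

**Lemma IV.2.** *If $N_j(\mathcal W_{j,0},b')\lesssim\varepsilon$, then $N_j(\mathcal W_{j,\tau}-\mathcal W_{j,0},b)\lesssim\varepsilon^2$.*

**Proof.** Decompose every line by $\sum\chi_\sigma=1$. Sector cutoffs may then be inserted on the contracted legs without changing anything. By Lemma IV.1.i and the binomial theorem, $N_j(e^{\pm\Delta_D}\mathcal W,b)\le N_j(\mathcal W,b+b_0)$.

Expand the logarithm by the tree formula [BK, SW]. Its term of order $\kappa$ is $1/\kappa!$ times a sum over trees on $\kappa$ vertices. Tree lines carry $\tau C$. The remaining contractions form a determinant as in Lemma IV.1.i, averaged over the unit vectors with a probability measure. The term $\kappa=1$ contributes exactly $\mathcal W_{j,0}$ to (IV.2).

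Consider a tree with $q$ fixed legs, $q$ odd. Each tree line has an even number of fixed legs on exactly one side. Regard the sector of the line as fixed at its end on that side, and as summed at the other end. Every vertex $v$ then has an odd number $q_v$ of fixed legs, and $\sum_v(q_v-1)=q-1$. The orientation so defined has no cycles, so the sector sums can be done one vertex at a time. They give $\prod_v|W|_{m_v,q_v}$ with $\sum m_v=m$. Thus the weights $\beta^m(\mathfrak l\beta)^{(q-1)/2}$ factorize. The weight $\omega_j$ is submultiplicative along the tree.

Each tree line costs $\mathrm{const}\,\Lambda^{-1}$, and each leg in the determinant costs $b_0\sqrt{\Lambda\mathfrak l}$. Choosing the $d$ tree legs of a vertex costs $d!\,b_0^{-d}$ and a further increase of the radius by $b_0$. By Cayley's formula, $\sum_{\text{trees}}\prod_vd_v!\le8^\kappa\kappa!$. So the term of order $\kappa$ is bounded by $(\mathrm{const}\,N_j(\mathcal W_{j,0},b'))^\kappa$. Sum over $\kappa\ge2$. ∎

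**Lemma IV.3.** *Let $j\ge1$ and $N_j(\mathcal W_{j,0},b')\lesssim\varepsilon$. Let $n\le8$, and let $s$ be an $n$–tuple with at most two external cells.*

*i) For $r=1,2,3$: $\ \sum_{\ell>2r}\|Q_{n,\ell}\|_s\lesssim\varepsilon^2\Lambda^{2-n/2}\,\mathfrak l^r\beta^9$.*

*ii) $\|W_2\|_{(\sigma,\sigma)}\lesssim\varepsilon\Lambda^{5/4}$ and $\|\partial_\tau W_2\|_{(\sigma,\sigma)}\lesssim\varepsilon^2\Lambda^{5/4}$.*

*iii) For $n=4,6,8$, remove from (IV.3) the graphs with $\ell\le2$ whose vertices both have at least four legs. The remainder $E_n$ obeys $\|E_n\|_s\lesssim\varepsilon^2\Lambda^{2-n/2+1/8}$.*

**Proof.** By Lemma IV.2, for all $n$,
$$|W_n|_{m,q}\lesssim\varepsilon\,b^{-n}\Lambda^2\mathfrak l\,(\Lambda\mathfrak l)^{-n/2}\beta^m(\mathfrak l\beta)^{(q-1)/2}.\tag{IV.4}$$

i) Let the vertices have $n_1$ and $n_2$ uncontracted legs. By antisymmetry the soft lines assemble into determinants. Expand these along at most six rows, so that up to $2r+1$ lines are explicit. Each explicit line has the same sector at both ends. The combinatorial factors and the powers of $b_0$ are at most $(B(1+b_0))^{n+2\ell}$, and are absorbed by $b^{-n-2\ell}$.

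If $\ell$ is odd, so are $n_1$ and $n_2$. Use (IV.4) with $q=n_1$ at the first vertex. At the second, fix the sectors of $2r$ lines as well, so that $q=n_2+2r$. The hard line costs $\Lambda^{-1}$ and each soft line costs $\Lambda\mathfrak l$. The result is
$$\varepsilon^2\Lambda^2\mathfrak l\,(\Lambda\mathfrak l)^{-n/2}\beta^m(\mathfrak l\beta)^{n/2-1+r}=\varepsilon^2\Lambda^{2-n/2}\,\mathfrak l^r\beta^{m+n/2-1+r}.$$
If $\ell$ is even, sum the sector of one line separately, at a cost $1/\mathfrak l$, and use $q=n_1+1$ and $q=n_2+2r+1$. This gives the same bound with one more factor $\beta$.

ii) Let $x=\max_\sigma\|W_2\|_{(\sigma,\sigma)}$. The terms with $\ell=1$, $\ell=2$ and $\ell\ge3$ are bounded by constants times
$$x^2/\Lambda,\qquad\mathfrak l\,|W_4|_{0,1}\,x\lesssim\varepsilon x,\qquad\varepsilon^2\Lambda\mathfrak l\beta^9 .$$
Since $x<\varepsilon\Lambda^{5/4}$ at $\tau=0$, the bound $x\le2\varepsilon\Lambda^{5/4}$ reproduces itself.

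iii) For $\ell\ge3$ use (i). The other graphs join $W_2$ to $W_n$ by one line, or to $W_{n+2}$ by two. By (ii) and (IV.4), with $q$ maximal, they are $\lesssim\varepsilon^2\Lambda^{2-n/2+1/4}\beta^6$. ∎

## V. Bubbles and the Recursion Step

Let $j\ge1$. Write the four legged kernel as $W(k_1,k_2;k_3,k_4)$, with $k_1+k_2=k_3+k_4$. Call $\mathbf t=\mathbf k_1-\mathbf k_3$ its *transfer*, and let $f^\times$ be $f$ with legs 3 and 4 exchanged. By Lemma IV.3.iii,
$$\partial_\tau W=\mathcal B(W)-\mathcal B(W)^\times+\mathcal P(W)+E_4 .$$
Here $\mathcal P$ is the particle–particle bubble. Up to a constant and spin sums, the particle–hole bubble is
$$\mathcal B(W)=\int dk_5\ W(k_1,k_6;k_3,k_5)\,\big[C(k_5)D_\tau(k_6)+D_\tau(k_5)C(k_6)\big]\,W(k_5,k_2;k_6,k_4),$$
with $k_5-k_6=k_1-k_3$. Both vertices have the transfer $\mathbf t$.

Let $\mathcal B^=$ be the part of $\mathcal B$ whose lines are $C^+,D^+$ or $C^-,D^-$. In the rest of $\mathcal B$ we have $|e(\mathbf k_5)-e(\mathbf k_6)|\ge\Lambda_{j+1}/2$. Hence $\mathcal B=\mathcal B^=$ for $|\mathbf t|<t_j$, where $t_j=c\Lambda_{j+1}$ with a fixed small $c>0$.

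Let $\int Y$ denote the integral of $Y$ over the flow from $(1,0)$ to the current point $(j,\tau)$. Define, order by order,
$$W^{\rm reg}=W-\int Y,\qquad Y=\mathcal B(W)-\mathcal B^=(W^{\rm reg}),\qquad R=\partial_\tau W-Y+Y^\times .$$
By induction on the order, *$Y$ at scale $j$ vanishes for $|\mathbf t|<t_j$.* Indeed, for such transfers all earlier $Y$'s vanish, so $W^{\rm reg}=W$. If $W^{(1)}$ is the kernel at $(1,0)$, then
$$W=W^{(1)}+\int(Y-Y^\times+R),\qquad W^{\rm reg}=W^{(1)}+\int(R-Y^\times).\tag{V.1}$$

For a tuple $s$, let $d(s)$ be the distance between the supports of $s_1$ and $s_3$, and put $\mu_j(s)=\min\{1,\mathfrak l_j/d(s)\}^{1/4}$.

**Proposition V.1.** *For all $0\le j<J$ and $0\le\tau\le1$,*
$$N_j(\mathcal W_{j,0},b')\lesssim\varepsilon,\qquad N_j(\mathcal W_{j,\tau}-\mathcal W_{j,0},b)\le\varepsilon^{3/2}.\tag{V.2}$$
*For $j\ge1$ and every tuple $s$ with $m\le2$ external cells,*
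$$\|Y\|_s\le\varepsilon^{3/2}\beta^m\mu_j(s),\qquad\|R\|_s\le\varepsilon^{3/2}\beta^m\Lambda^a .\tag{V.3}$$

**Proof.** For $j=0$ apply Lemma IV.2. It also shows that $W^{(1)}$ has norm $O(\varepsilon^{3/2})$ at scale zero. Let $j\ge1$ and assume the Proposition for all earlier scales.

*Step 1: Summing the increments.* Suppose that (V.3) holds up to the current point. We claim that
$$\|W\|_s+\|W^{\rm reg}\|_s\lesssim\varepsilon\begin{cases}\log(4/\theta)&\text{if }m=0,\\ \beta^m&\text{if }m=1,2,\end{cases}\tag{V.4}$$
where $\theta$ is the spread of $s$. Use (V.1) and (III.1). For $m\ge1$ the claim follows from $\sum_{i\le j}\beta_i^m\lesssim\beta_j^m$.

For $m=0$ the terms $R$ are summable, and $Y^\times$ is treated like $Y$. If $\theta=O(\mathfrak l)$, then $j\lesssim\log(4/\theta)$ and we are done. Otherwise Lemma A.1.ii shows that every transfer allowed by $s$ obeys $\theta\lesssim|\mathbf t|+\Lambda/|\mathbf t|$. There are two cases.

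- Some allowed transfer has $|\mathbf t|\gtrsim\theta$. Then the parents of $s$ have $\mu_i\lesssim\min\{1,\mathfrak l_i/\theta\}^{1/4}$, and the sum over $i$ is $\lesssim\log(4/\theta)$.
- All allowed transfers have $|\mathbf t|\lesssim\Lambda/\theta$. Then only the scales $i\le j$ with $t_i\lesssim\Lambda_j/\theta$ contribute, and there are $O(\log(4/\theta))$ of them.

*Step 2: Proof of (V.2).* Apply Step 1 at $\tau=0$. By Lemma A.2.i, summing over dyadic $\theta$,
$$|W|_{0,1}\lesssim\varepsilon\sum_\theta\frac\theta{\mathfrak l}\log\frac4\theta\lesssim\frac\varepsilon{\mathfrak l},\qquad|W|_{1,1}\lesssim\frac{\varepsilon\beta}{\mathfrak l}.$$
Three cells determine the fourth up to $O(1)$ choices, so $|W|_{m,3}\lesssim\varepsilon\beta^{m+1}$. Thus the four legged kernel contributes $O(\varepsilon)$ to $N_j(\mathcal W_{j,0},b')$. So does $-p_j$, by (IV.1). The kernels with $n\ge6$ are sums of the earlier increments, and contribute $O(\varepsilon^{3/2})$ by Lemma III.3. Lemma IV.2 now gives (V.2), and Lemma IV.3 applies.

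*Step 3: Counting loop sectors.* We assume (V.3), and hence (V.4), for the lower orders and reproduce it. Decompose the two lines of a bubble into sectors $\sigma,\sigma'$. Bound one line in weighted $L^1$ and the other in $L^\infty$. If the vertices are $A$ and $A'$, the bubble is
$$\lesssim\mathfrak l\sum_{\sigma,\sigma'}\|A\|\,\|A'\|,\tag{V.5}$$
where each norm is taken on the four cells of that vertex. Given $s$ and $\sigma$, there are $O(1)$ choices of $\sigma'$.

A logarithm in (V.4) is at most $\log(4/(\mathfrak l+\theta'))$, where $\theta'$ is the angle between $\sigma$ and one of the sectors in $s$. Every power of it has a bounded average over $\sigma$. By the Cauchy–Schwarz inequality, (V.5) is $\lesssim\varepsilon^2\beta^m\phi^{1/2}$, where $\phi$ is the fraction of sectors $\sigma$ compatible with momentum conservation.

For the particle–hole bubbles, $\phi\lesssim\mu_j(s)^2$ by Lemma A.1.i. Hence $\|Y\|_s\lesssim\varepsilon^2\beta^m\mu_j(s)$. For the particle–particle bubble, $\phi\lesssim\mathfrak l^{a_0}$ by (I.1). Hence $\|\mathcal P(W)\|_s\lesssim\varepsilon^2\beta^m\Lambda^{2a}$.

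*Step 4: Time ordering.* Since $R=\mathcal B^=(W^{\rm reg})-\mathcal B^=(W^{\rm reg})^\times+\mathcal P(W)+E_4$, it remains to bound $\mathcal B^=(W^{\rm reg})$. If either line is on its wrong side, bound that line in $L^1$. By Lemma IV.1.ii this part is $\lesssim\varepsilon^2\beta^m\Lambda^{1/8}$.

Otherwise the time arguments of the two lines have the same sign. The lines run in opposite directions. So the sum of their time arguments has modulus at most $T_A+T_{A'}$, where $T_A$ is the diameter in time of the vertex $A$. The same bound then holds for each argument. By Lemma IV.1.ii, this part is
$$\lesssim\mathfrak l\sum_{\sigma,\sigma'}\big(\|A\|^T\|A'\|+\|A\|\,\|A'\|^T\big),\tag{V.6}$$
where $\|A\|^T$ carries the extra weight $\min\{1,\Lambda T_A\}$.

For $i\le j$ we have $\min\{1,\Lambda_jT_A\}\,\omega_j\lesssim(\Lambda_j/\Lambda_i)\,\omega_i$. The cell cutoffs do not act on time variables. So the second formula of (V.1) gives, for a vertex with $m'$ external cells,
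$$\|A\|^T\lesssim\varepsilon^{3/2}\beta^{m'}\Big[\Lambda_j+\sum_{1\le i\le j}\frac{\Lambda_j}{\Lambda_i}\big(\Lambda_i^a+\mu_i^\times\big)\Big].$$
Here $\mu_i^\times$ belongs to the crossed transfer, which is the difference of an outer momentum and a loop momentum. Its mean square over $\sigma$ is
$$\lesssim\int_0^\pi\min\{1,\mathfrak l_i/\varphi\}^{1/2}d\varphi\lesssim\Lambda_i^{1/4}.$$
Therefore the root mean square of $\|A\|^T$ is $\lesssim\varepsilon^{3/2}\beta^{m'}\Lambda^a$. By (V.4) and Cauchy–Schwarz, (V.6) is $\lesssim\varepsilon^{5/2}\beta^m\Lambda^a$.

We have obtained (V.3) with $\mathrm{const}\,\varepsilon^2$ in place of $\varepsilon^{3/2}$. For small $\varepsilon$ this closes the induction. ∎

## VI. Momentum Space Bounds

For a kernel $f$, let $\langle f\rangle_j$ be the supremum of $\Lambda_j^{|\alpha|}|\partial^\alpha f|$ over $|\alpha|\le3$, all frequencies, and spatial momenta in the cores of cells of scale $j$, at most two of them external. Then $\langle f\rangle_j\lesssim\max_s\|f\|_s$, and $\langle f\rangle_j\le\langle f\rangle_i$ for $i\le j$.

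In (IV.3) we take the momenta of the soft lines as integration variables. Derivatives then fall only on the vertices and on $C$, and each costs $\Lambda^{-1}$.

**Lemma VI.1.** *For $j\ge1$ and $n=4,6,8$ we have $\langle W_n\rangle_j\le\varepsilon\Lambda^{2-n/2}$.*

**Proof.** Assume these bounds, and $\langle W^{\rm reg}\rangle_j\le\varepsilon$, for the lower orders. Consider a bubble, and let $e$ be the energy of its soft line. By Cauchy–Schwarz, the frequency integral of the two lines is $\lesssim(\Lambda|e|)^{-1/2}$. This has a bounded integral over $|e|\le2\Lambda$. In a particle–hole bubble, Lemma A.1.i also confines the angle to a set of measure $\lesssim(\Lambda/|\mathbf t|)^{1/2}$. Hence, at scale $i$,
$$\Lambda_i^{|\alpha|}|\partial^\alpha Y|\lesssim\varepsilon^2\,1_{|\mathbf t|\ge t_i}\min\{1,\Lambda_i/|\mathbf t|\}^{1/2}.$$
The sum over $i$ is $O(\varepsilon^2)$, uniformly in $\mathbf t$. By (V.3), $\langle R\rangle_i\lesssim\varepsilon^{3/2}\Lambda_i^{4a/5}$. So (V.1) gives $\langle W\rangle_j+\langle W^{\rm reg}\rangle_j\lesssim\varepsilon^{3/2}$.

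For $n=6,8$, the graphs not in $E_n$ have vertices with between $4$ and $n$ legs. A single line costs $\Lambda^{-1}$ and a bubble costs $O(1)$. So $\langle\partial_\tau W_n\rangle_i\lesssim\varepsilon^2\Lambda_i^{2-n/2}$. Scale zero contributes $O(\varepsilon^{3/2})$, and the sum over $i\le j$ is geometric. ∎

All series are now known to converge, and from here on norms refer to their sums.

**Lemma VI.2.** *Let $j\ge1$. Let $S$ be the supremum over $\tau$ of $\langle W_2\rangle_j$, taken over sectors only. Then*
$$\langle\partial_\tau W_2\rangle_j\lesssim\varepsilon S+\varepsilon^2(j+1)\Lambda^2 .$$

**Proof.** By Lemma IV.3.ii, $S\lesssim\varepsilon\Lambda^{5/4}$. The terms with $\ell=1$ and $\ell=2$ are $\lesssim S^2/\Lambda$ and $\lesssim\varepsilon S$. By Lemma IV.3.i, those with $\ell\ge7$ sum to $O(\varepsilon^2\Lambda^{5/2}\beta^9)=O(\varepsilon^2\Lambda^2)$.

Let $3\le\ell\le6$. The vertices have between four and eight legs, and $2\ell+2$ legs together. By Lemma VI.1 they contribute $\varepsilon^2\Lambda^{3-\ell}$. The norm of $|ik_0-e|^{-1}$ in $L^{\ell/(\ell-1)}(dk_0)$ is $\mathrm{const}\,|e|^{-1/\ell}$. By Young's inequality, the frequency integrals are therefore $\lesssim\Lambda^{-1/\ell}\prod|e_c|^{-1/\ell}$, where the $e_c$ are the energies of the soft lines.

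Select two soft lines, one of them oriented opposite to the hard line. Fix all of the $e_c$ and the remaining angles. By Lemma A.3, the two selected angles range over a set of measure $\lesssim(j+1)\Lambda$. So the lines contribute
$$\Lambda^{-1/\ell}\big(\Lambda^{1-1/\ell}\big)^{\ell-1}(j+1)\Lambda=(j+1)\Lambda^{\ell-1}.$$
The product is $\varepsilon^2(j+1)\Lambda^2$. ∎

**Proof of Theorem II.1.** Take $\lambda_0=\varepsilon^2/2$.

*The fixed point.* Define $T_J(p)=(\vartheta_jw_j)_{0\le j<J}$. By Lemmas IV.2 and IV.3.ii, $T_J$ maps the ball (IV.1) into the ball of radius $\mathrm{const}\,\varepsilon^2$. It is analytic in $(V,p)$, since each term of the series is. By Cauchy's estimate it is a contraction on the ball of radius $\varepsilon/2$, uniformly in $J$. Its fixed point $p$ is analytic in $V$ and vanishes at $V=0$. If $V$ is real, $T_J$ commutes with the symmetry $f(k)\mapsto\overline{f(-k_0,\mathbf k)}$. So $p$ and the $w_j$ are invariant under this symmetry.

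*Identification of the model.* Let $J<\infty$. Consider the model with covariance $g$ and interaction $\mathcal V$ plus the two legged vertex $-\sum p_j=\delta e_J-u$. Absorbing this vertex into $g$ gives the covariance of §I. Integrate the scales of this model one after another by (IV.2), without replacing any two legged kernel.

Suppose that the increments before scale $j\ge1$ agree with those of §IV. Then the two legged kernel entering scale $j$ is
$$\sum_{i<j}(1-\vartheta_i)w_i-\sum_{i\ge j}p_i ,$$
which equals $-p_j$ on the support of $C$. For $j=0$ the kernel equals $h_V-p_0$ there. Every vertex in (IV.3) is attached to a line $C$, so only these values matter. Hence the increments at scale $j$ agree too.

After the last scale the soft covariance is zero, and the two legged kernel is $X$. So $G_J=g+g^2X$ as power series in $V$. The right hand side is analytic for $\|V\|<\lambda_0$.

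*The bound (II.1).* For $j=0$ it follows from Lemma IV.2. For $j\ge1$, at the fixed point,
$$w_j=\int_0^1\partial_\tau W_2\,d\tau,\qquad W_2=-\vartheta_jw_j+\int_0^\tau\partial_{\tau'}W_2\,d\tau' .$$
Lemma VI.2 gives $S\lesssim\varepsilon S+\varepsilon^2(j+1)\Lambda^2$. Since $S$ is finite, $S\lesssim\varepsilon^2(j+1)\Lambda^2$. Using Lemma VI.2 again, $\langle w_j\rangle_j\lesssim\varepsilon^2(j+1)\Lambda^2$. The centre of the external cell is arbitrary, so this holds at every $k$. The Schwarz lemma replaces $\varepsilon^2$ by $\mathrm{const}\,\|V\|$.

*Removing the cutoff.* Suppose that $p^J\to p$ componentwise in the ball of radius $\varepsilon/2$, as $J\to\infty$. By the series in Lemma IV.1.ii, the hard covariance of each fixed scale converges in weighted $L^1$.

The soft covariances converge uniformly in position space. Indeed, the effect of changing $u$ is dominated by the integrable function $\mathrm{const}\,\min\{1,|k_0|\}\,|ik_0-e|^{-2}$. The part removed by $\nu_J$ is $O(\Lambda_J)$, by the argument of Lemma IV.1.i.

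Each homogeneous term of $w_j$ is a finite sum of graphs with a spanning tree of hard lines, and so converges in weighted $L^1$. Our estimates allow all vertices to be doubled, so the series converge uniformly in $J$. Hence $w_j$ converges uniformly in $k$, and $T_J(p^J)\to T_\infty(p)$ componentwise.

By induction, each iterate $T_J^n(0)$ converges componentwise to $T_\infty^n(0)$. The contraction is uniform in $J$, so the fixed points converge componentwise. Therefore $w_j^J\to w_j^\infty$ uniformly. ∎

## Appendix A: Geometry of the Fermi Curve

In this appendix, constants are independent of $M$, and angles between tangents are taken modulo $\pi$.

**Lemma A.1.** *i) The set of $\varphi$ with $\operatorname{dist}(\gamma(\varphi)+\mathbf t,F)\le\eta$ has measure $\lesssim(\eta/|\mathbf t|)^{1/2}$.*

*ii) If $\mathbf p$ and $\mathbf p+\mathbf t$ lie within $O(\Lambda)$ of $F$, their tangents make angles $\lesssim|\mathbf t|+\Lambda/|\mathbf t|$ with $\mathbf t$.*

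**Proof.** i) Let $f(\varphi)$ be the signed distance from $\gamma(\varphi)+\mathbf t$ to $F$. For small $\mathbf t$ we have $f=\mathbf t\cdot(\cos\varphi,\sin\varphi)+O(|\mathbf t|^2)$ in $C^2$, and the measure is $\lesssim\eta/|\mathbf t|$. For $\mathbf t\neq0$, the curves $F+\mathbf t$ and $F$ can be tangent only with opposite normals, and there $f''\ne0$. So the zeros of $f$ have order at most two. Compactness gives the bound $\eta^{1/2}$ when $\mathbf t$ is bounded away from zero.

ii) By Taylor's formula, $|\nabla e(\mathbf p)\cdot\mathbf t|\lesssim\Lambda+|\mathbf t|^2$, and likewise at $\mathbf p+\mathbf t$. ∎

The remaining lemmas rest on two observations.

**(a)** Let $n=4$ or $6$. Take $n-1$ momenta within $O(\theta)$ of $F$, with tangents making angles $O(\theta)$. Suppose that their sum, with $n/2$ plus signs and $n/2-1$ minus signs, is $\mathbf k+O(\theta)$. *Then their tangents lie within $O(\theta)$ of one of $O(1)$ reference directions, which depend only on $\mathbf k$ and $\theta$. If $\mathbf k$ is within $O(\theta)$ of $F$, so does the tangent at $\mathbf k$.*

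Indeed, each momentum is $\gamma(\varphi)+O(\theta)$ or $\gamma(\varphi+\pi)+O(\theta)$ for a common $\varphi$. After possibly replacing $\varphi$ by $\varphi+\pi$,
$$\mathbf k=(1+\nu)\gamma(\varphi)-\nu\gamma(\varphi+\pi)+O(\theta),\qquad\nu\in\{0,1,2\}.$$
The curve on the right is convex and parametrized by its normal angle. Its radius of curvature is a positive combination of radii of curvature of $F$. So it is embedded, and $\mathbf k$ determines $\varphi$ up to $O(\theta)$. For $\nu\ge1$ it lies at a positive distance outside $F$, which gives the last assertion.

**(b)** Consider the pairs $(\varphi,\varphi')$ whose tangents lie within $O(\theta)$ of a given direction and make an angle at least $\theta/4$. *Those for which $\pm\gamma(\varphi)\pm\gamma(\varphi')$ lies in a given set of area $A$ have measure $\lesssim A/\theta$.*

Indeed, these pairs are covered by $O(1)$ squares of side $\theta/16$. On each square the Jacobian is $\gtrsim\theta$. The map is also injective there, because chords of two arcs with no common tangent direction are never parallel.

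**Lemma A.2.** *Fix the cell of the first leg, and count the choices of sectors of scale $j$ for the other legs that are compatible with momentum conservation.*

*i) For four legs, $O(\theta/\mathfrak l_j)$ choices have spread between $\theta$ and $2\theta$.*

*ii) For six legs, $O\big((\mathfrak l_i/\mathfrak l_j)^3\big)$ choices have given parents of scale $i<j$.*

**Proof.** Let the free legs have spread between $\theta$ and $2\theta$. By (a), each of them has $O(\theta/\mathfrak l)$ choices. We claim that, after choosing one of $O(1)$ pairs of free legs, this pair is determined up to $O(1)$ choices by the other legs.

This is clear if $\theta=O(\mathfrak l)$. Otherwise take the pair making the largest angle. By (a), every cell, including the first, lies in an $O(\mathfrak l)\times O(\mathfrak l\theta)$ rectangle aligned with a reference direction. For the external cell, use $\Lambda\le\mathfrak l\theta$. So $\pm\gamma(\varphi)\pm\gamma(\varphi')$ lies in a fixed rectangle of area $O(\mathfrak l^2\theta)$ whenever $\varphi,\varphi'$ belong to an allowed pair of sectors. By (b) these angles have measure $O(\mathfrak l^2)$, which proves the claim.

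Part (i) follows. In (ii), the dyadic values $\theta\lesssim\mathfrak l_i$ contribute $\sum(\theta/\mathfrak l_j)^3\lesssim(\mathfrak l_i/\mathfrak l_j)^3$. The parents allow only $O(1)$ larger dyadic values. For these, each of the three remaining legs has $O(\mathfrak l_i/\mathfrak l_j)$ choices. ∎

**Lemma A.3.** *Uniformly in $\mathbf k$, the set of $(\varphi_1,\varphi_2,\varphi_3)$ with $\gamma(\varphi_1)+\gamma(\varphi_2)-\gamma(\varphi_3)=\mathbf k+O(\Lambda)$ has measure $\lesssim\Lambda^2\log\frac2\Lambda$. Its projection onto any two of the angles has measure $\lesssim\Lambda\log\frac2\Lambda$.*

**Proof.** Suppose that the largest angle between the tangents lies between $\theta$ and $2\theta$, with $\theta\ge\mathfrak l$. By (a), one variable ranges over a set of measure $O(\theta)$. By (b), the pair making the largest angle then ranges over a set of measure $O(\Lambda^2/\theta)$. There are $O(\log\frac2\Lambda)$ dyadic values of $\theta$.

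If all angles are below $\mathfrak l$, two variables range over sets of measure $O(\mathfrak l)$. They confine the third to an interval of length $O(\Lambda)$. This contributes $O(\mathfrak l^2\Lambda)=O(\Lambda^2)$.

Finally, enlarge the constant in $O(\Lambda)$. The fibre over each point of the original projection then has length at least $\Lambda$. ∎

## Notation

| Notation | Description | Reference |
|---|---|---|
| $\Lambda_j,\ \mathfrak l_j,\ \beta_j$ | energy scale, sector length, allowed loss | §I, §III |
| $\lg(h)$ | $\log(2+1/\lvert h\rvert)$ | §I |
| $w_j,\ p_j$ | two legged increment, and its part near $F$ | Theorem II.1 |
| $\lVert f\rVert_s,\ \lvert f\rvert_{m,q},\ N_j$ | position space norms | Definition III.2 |
| $C,\ D_\tau$ | hard and soft covariances | §IV |
| $Y,\ R$ | marginal and summable four legged increments | §V |
| $\langle f\rangle_j$ | momentum space norm | §VI |
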